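\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Pe}{\mathbf{Pe}}
\newcommand{\Cn}{\mathbf{C}}
\newcommand{\Ma}{\mathbf{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of well-posedness for the\\ Hele-Shaw-Cahn-Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Zhang on the periodic
Hele-Shaw-Cahn-Hilliard system with variable viscosity. For every real
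$s>\frac d2+1$, data in $H^s$ generate a unique solution in
$C([0,T];H^s)\cap L^2(0,T;H^{s+2})$, which is local if $d=3$ and global if
$d=2$. Their energy estimate and both of their blow-up criteria are recovered
as well. Darcy's law is estimated in $H^s$ by one test function and a scalar
inequality, and the solution then comes from one contraction. Paraproducts,
Galerkin approximation and compactness are not needed.
\end{abstract}

\section{Introduction}

The displacement of one viscous fluid by another, between two close plates or
in a porous medium, is a classical problem of fluid mechanics \cite{ST}. If the
fluids are separated by a surface, one is led to a free boundary problem for
Darcy's law. That description breaks down when the surface pinches off or
reconnects.

Phase field models \cite{AMW} pass through such events by recording the
composition of the mixture in a function $c$ which changes rapidly across a thin
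layer. For fluids of equal density, the model of Lee, Lowengrub and Goodman
\cite{LLG} is the Hele-Shaw-Cahn-Hilliard system
\begin{equation}\label{HSCH}
\left\{
\begin{array}{l}
\dv u=0,\\[1mm]
12\eta(c)u=-\na p+\frac1{\Ma}\mu\na c,\\[1mm]
c_t+u\cdot\na c=\frac1{\Pe}\Delta\mu,\\[1mm]
c(0,x)=c_0(x),
\end{array}
\right.
\end{equation}
for $c$, the velocity $u$ and the pressure $p$. The chemical potential is
\[
\mu=f_0'(c)-\Cn\Delta c,\qquad f_0(c)=(c^2-1)^2,
\]
the numbers $\Ma,\Pe,\Cn$ are positive, and the viscosity satisfies
$\eta\in C^\infty(\R)$ and $0<\lambda\le\eta\le\Lambda$. All unknowns are
defined on the torus $\T^d=\R^d/\Z^d$, with $d=2$ or $3$.

Wang and Zhang \cite{WZ} proved that \eqref{HSCH} is well-posed in $H^s$ for all
$s>\frac d2+1$, locally for $d=3$ and globally for $d=2$, and they gave two
blow-up criteria. The long-time behavior was then studied by Wang and Wu
\cite{WW}. On bounded domains, Lowengrub, Titi and Zhao \cite{LTZ} treated strong
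solutions with constant viscosity, Ded\`e, Garcke and Lam \cite{DGL} constructed
weak solutions, and Giorgini \cite{G} obtained strong solutions with variable
viscosity and a logarithmic potential. As far as we know, the proof in \cite{WZ}
is the only one that covers variable viscosity and every real $s>\frac d2+1$. It
rests on a pressure estimate, derived from Bony's decomposition, the
Coifman-Meyer theorem and an induction on $s$. This is followed by Galerkin
approximation, compactness, and separate arguments for continuity in time and
for uniqueness.

The purpose of this paper is to prove the same results from two observations.
First, the variable viscosity can be handled by the scalar inequality
\[
|x^\sigma-y^\sigma|\le\eps y^\sigma+C_\eps|x-y|^\sigma .
\]
Applied to the symbol of the $H^\sigma$ norm, it splits the commutator in
Darcy's law into a part that is absorbed and a part that involves only
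$\|u\|_{L^2}$. This works for all $\sigma>0$ at once. Second, when $u$ is
expressed in terms of $c$, the system becomes a semilinear equation of order
four whose nonlinearity loses only three derivatives. Existence, uniqueness and
continuity in time therefore follow together from Picard iteration.

The tools themselves are old. The scalar inequality is the one behind the
Brezis-Lieb lemma \cite{BL}. Estimating commutators by convolution in frequency
is classical \cite[Chapter 6]{F}, and tame estimates with a small leading
constant are familiar in Nash-Moser theory \cite{BB}. The iteration is that of
Fujita and Kato \cite{FK} and Henry \cite{H}, and the divergence form of the
capillary force is standard (see \cite{G}). Section 4 shortens the argument of
\cite{WZ} but keeps its plan, and Section 5 keeps their use of Duhamel's formula.
No result of \cite{WZ} is assumed. Apart from basic functional analysis, we quote
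only the Sobolev, Agmon and Gagliardo-Nirenberg inequalities.

Section 2 contains the estimate of the velocity, and Section 3 the local theory.
The first blow-up criterion and global existence in 2D are proved in Section 4,
and the H\"older criterion in 3D in Section 5. The Appendix supplies proofs of two
classical calculus inequalities.

\section{The estimate of the velocity}

We write $f=\sum_k\hat f(k)e^{ik\cdot x}$ with $k\in2\pi\Z^d$, and set
$\br k=(1+|k|^2)^{1/2}$ and
$\|f\|_{H^\sigma}^2=\sum_k\br k^{2\sigma}|\hat f(k)|^2$. The $L^2$ inner product
is $(\cdot,\cdot)$. Constants $C$ and increasing functions $\cF$ may change from
line to line, and may depend on the Sobolev indices and on the coefficients of
\eqref{HSCH}. Since $d\le3$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{l1}
\sum_k\br k^\sigma|\hat a(k)|\le C\|a\|_{H^{\sigma+2}}.
\end{equation}
We also use the following classical inequalities, proved in the Appendix. For
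$\sigma>0$ and smooth $g:\R^n\to\R$,
\begin{align}
\|av\|_{H^\sigma}&\le C\big(\|a\|_{H^2}\|v\|_{H^\sigma}
   +\|a\|_{H^{\sigma+2}}\|v\|_{L^2}\big),\label{product}\\
\|g(v)-g(0)\|_{H^\sigma}&\le\cF(\|v\|_{L^\infty})\|v\|_{H^\sigma}.\label{moser}
\end{align}
If $g$ is a homogeneous polynomial of degree $j\ge1$, then \eqref{moser} applied
to $v/\|v\|_{L^\infty}$ gives
\begin{equation}\label{poly}
\|g(v)\|_{H^\sigma}\le C\|v\|_{L^\infty}^{j-1}\|v\|_{H^\sigma}.
\end{equation}
In particular, $H^\sigma$ is an algebra for $\sigma>\frac d2$.

Let $V$ be the space of divergence-free fields in $L^2(\T^d)$. Its orthogonal
complement consists of the gradients of $H^1(\T^d)$ functions. Let
$a\in L^\infty$ satisfy $a\ge a_0>0$. By the Riesz representation theorem, each
$F\in L^2$ determines a unique $u=S_aF\in V$ such that
\begin{equation}\label{darcy}
(au,v)=(F,v)\quad\text{for all }v\in V,
\end{equation}
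that is, such that $au-F$ is a gradient. Taking $v=u$ gives
$\|S_aF\|_{L^2}\le a_0^{-1}\|F\|_{L^2}$.

\begin{proposition}\label{key}
Let $\sigma>0$ and $\gamma=\max(\sigma-1,0)$. If $a\in H^{\sigma+2}$,
$a\ge a_0>0$ and $F\in H^\sigma$, then $S_aF\in H^\sigma$ and
\[
\|S_aF\|_{H^\sigma}\le C\big(\|F\|_{H^\sigma}
+\|a\|_{H^2}^{\gamma}\|a\|_{H^{\sigma+2}}\|F\|_{L^2}\big),
\qquad C=C(\sigma,a_0).
\]
\end{proposition}

\begin{proof}
For $x,y>0$ and $0<\eps\le1$ we have
\begin{equation}\label{scalar}
|x^\sigma-y^\sigma|\le\eps y^\sigma+C\eps^{-\gamma}|x-y|^\sigma .
\end{equation}
Indeed, if $\sigma\le1$, the left side is at most $|x-y|^\sigma$. If $\sigma>1$,
it is at most $C(y^{\sigma-1}|x-y|+|x-y|^\sigma)$, and Young's inequality applies.

Let $u=S_aF$ and $R\ge1$, and let $W$ be the Fourier multiplier with the bounded
symbol $w(k)=\min(\br k,R)^\sigma$. The function $\min(\br k,R)$ is
$1$-Lipschitz. By \eqref{scalar}, the $k$-th Fourier coefficient of $W(au)-aWu$
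therefore satisfies
\[
\Big|\sum_l\big(w(k)-w(l)\big)\hat a(k-l)\hat u(l)\Big|
\le\sum_l\big(\eps w(l)+C\eps^{-\gamma}|k-l|^\sigma\big)|\hat a(k-l)||\hat u(l)|.
\]
Since $\ell^1*\ell^2\subset\ell^2$, \eqref{l1} yields, with $C_1\ge1$
independent of $R$ and $\eps$,
\[
\|W(au)-aWu\|_{L^2}\le C_1\eps\|a\|_{H^2}\|Wu\|_{L^2}
+C_1\eps^{-\gamma}\|a\|_{H^{\sigma+2}}\|u\|_{L^2}.
\]
Now test \eqref{darcy} with $W^2u\in V$ to get
\[
a_0\|Wu\|_{L^2}^2\le(aWu,Wu)=(WF,Wu)-\big(W(au)-aWu,Wu\big).
\]
Choose $\eps=a_0/(2C_1\|a\|_{H^2})$, which is less than $1$ because
$\|a\|_{H^2}\ge a_0$. Then
\[
\tfrac{a_0}2\|Wu\|_{L^2}\le\|F\|_{H^\sigma}
+C\|a\|_{H^2}^\gamma\|a\|_{H^{\sigma+2}}\|u\|_{L^2}.
\]
It remains to use $\|u\|_{L^2}\le a_0^{-1}\|F\|_{L^2}$ and let $R\to\infty$.
\end{proof}

We apply this to \eqref{HSCH}. From now on $s>\frac d2+1$, so that $s>2$ and
$H^s\subset W^{1,\infty}$. For $c\in H^s$,
\[
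\mu\na c=\na\big(f_0(c)+\tfrac{\Cn}2|\na c|^2\big)-\Cn\dv(\na c\otimes\na c).
\]
Hence, for $u\in L^2$, the first two equations of \eqref{HSCH} hold for some $p$
if and only if
\[
u=U(c):=S_{\nu(c)}F(c),\qquad\text{where}\quad
\nu=\tfrac{12\Ma}{\Cn}\eta,\quad F(c)=-\dv(\na c\otimes\na c).
\]
With $\kappa=\Cn/\Pe$ and $A=\kappa(1-\Delta)^2$, the third equation becomes
\begin{equation}\label{semilinear}
c_t+Ac=N(c):=-\dv\big(cU(c)\big)+\tfrac1{\Pe}\Delta f_0'(c)+\kappa(c-2\Delta c).
\end{equation}

\begin{proposition}\label{nonlinear}
The maps $U:H^s\to H^{s-2}$ and $N:H^s\to H^{s-3}$ are Lipschitz on bounded sets.
Moreover, for $c\in H^s$ and $\sigma\ge1$, whenever the right side is finite,
\begin{align}
\|U(c)\|_{L^2}&\le C\|F(c)\|_{L^2}\le C\|\na c\|_{L^\infty}\|c\|_{H^2},\label{U0}\\
\|U(c)\|_{H^\sigma}&\le\cF(\|c\|_{L^\infty})\|\na c\|_{L^\infty}
   (1+\|c\|_{H^2})^{\sigma}\|c\|_{H^{\sigma+2}},\label{Us}\\
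\|N(c)\|_{H^{s-2}}&\le\cF(\|c\|_{L^\infty})(1+\|\na c\|_{L^\infty})
   (1+\|c\|_{H^2})^{s}\|c\|_{H^{s+1}}.\label{Ns}
\end{align}
\end{proposition}

\begin{proof}
Let $c,\tilde c$ range over a bounded subset of $H^s$. For smooth $g$,
\[
g(c)-g(\tilde c)=(c-\tilde c)\,\tilde g(c,\tilde c),\qquad
\tilde g(x,y)=\int_0^1g'\big(y+\theta(x-y)\big)\,d\theta .
\]
So $\nu(c)$ and $f_0'(c)$ are Lipschitz with values in the algebra $H^s$, by
\eqref{moser}. Since $H^{s-1}$ is an algebra, $F(c)$ is Lipschitz with values in
$H^{s-2}$. Multiplication $H^s\times H^{s-2}\to H^{s-2}$ is bounded by
\eqref{product}, and the operators $S_{\nu(c)}$ are uniformly bounded on
$H^{s-2}$ by Proposition \ref{key}. Subtracting two copies of \eqref{darcy} gives
\[
U(c)-U(\tilde c)=S_{\nu(c)}\big[F(c)-F(\tilde c)
-\big(\nu(c)-\nu(\tilde c)\big)U(\tilde c)\big].
\]
Thus $U(c)$ and $cU(c)$ are Lipschitz with values in $H^{s-2}$, and $N(c)$ is
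Lipschitz with values in $H^{s-3}$.

Estimate \eqref{U0} is immediate. By \eqref{poly} and \eqref{moser},
\[
\|F(c)\|_{H^\sigma}\le C\|\na c\|_{L^\infty}\|c\|_{H^{\sigma+2}},\qquad
\|\nu(c)\|_{H^r}\le\cF(\|c\|_{L^\infty})(1+\|c\|_{H^r})\quad(r>0).
\]
Insert these bounds and \eqref{U0} into Proposition \ref{key}. Since
$(1+\|c\|_{H^{\sigma+2}})\|c\|_{H^2}\le(1+\|c\|_{H^2})\|c\|_{H^{\sigma+2}}$, we
obtain \eqref{Us}. Finally, \eqref{product} and \eqref{moser} give
\[
\|N(c)\|_{H^{s-2}}\le C\|c\|_{H^2}\|U(c)\|_{H^{s-1}}
+C\|c\|_{H^{s+1}}\|U(c)\|_{L^2}+\cF(\|c\|_{L^\infty})\|c\|_{H^s},
\]
and \eqref{Ns} follows from \eqref{U0} and from \eqref{Us} with $\sigma=s-1$.
\end{proof}

\section{Local well-posedness}

By a solution on $[0,T]$ we mean a pair $c\in C([0,T];H^s)$, $u\in L^1(0,T;L^2)$
with $c(0)=c_0$ which satisfies the first two equations of \eqref{HSCH} for
almost every $t$, with some pressure, and the third in the sense of
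distributions. Equivalently, $u=U(c)$ and $c$ solves \eqref{semilinear} with
$c(0)=c_0$.

\begin{theorem}\label{local}
Let $s>\frac d2+1$ and $c_0\in H^s(\T^d)$. There is $T>0$, depending on $c_0$ only
through an upper bound for $\|c_0\|_{H^s}$, such that \eqref{HSCH} has a solution
on $[0,T]$. On any interval $[0,T]$ there is at most one solution. It satisfies
\[
c\in C([0,T];H^s)\cap L^2(0,T;H^{s+2}),\qquad
u\in C([0,T];H^{s-2})\cap L^2(0,T;H^s),
\]
and, for $0\le t\le T$,
\begin{equation}\label{energy}
\|c(t)\|_{H^s}^2+\frac\kappa2\int_0^t\|c\|_{H^{s+2}}^2\,d\tau
\le\|c_0\|_{H^s}^2\exp\Big(\int_0^tG\,d\tau\Big),
\end{equation}
where $G=\cF(\|c\|_{L^\infty})(1+\|\na c\|_{L^\infty})^4(1+\|c\|_{H^2})^{4s}$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Existence and uniqueness.

The operators $e^{-tA}$ have symbols $e^{-\kappa t\br k^4}$. They form a strongly
continuous contraction semigroup on each $H^\sigma$, and
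\begin{equation}\label{smoothing}
\|e^{-tA}f\|_{H^{\sigma+r}}\le Ct^{-r/4}\|f\|_{H^\sigma}\qquad(t>0,\ r\ge0).
\end{equation}
Solving for each Fourier coefficient, we see that $c\in C([0,T];H^s)$ solves
\eqref{semilinear} with $c(0)=c_0$ exactly when it is a fixed point of
\[
\Phi(c)(t)=e^{-tA}c_0+\int_0^te^{-(t-\tau)A}N(c(\tau))\,d\tau .
\]
By Proposition \ref{nonlinear} and \eqref{smoothing} with $r=3$, $\Phi$ maps
$C([0,T];H^s)$ into itself, and its Lipschitz constant on the ball of radius $R$
is at most $\cF(R)T^{1/4}$. Take $R\ge2\|c_0\|_{H^s}$ and
$\cF(R)T^{1/4}\le\frac12$. Since $N(0)=0$, the norm of $\Phi(0)$ is at most $R/2$.
So $\Phi$ is a contraction of the closed ball and has a fixed point.

Any two solutions lie in a common ball. By the same Lipschitz bound they agree on
an initial interval whose length depends only on the radius, and by repetition
they agree throughout.

\medskip\noindent
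\textbf{Step 2.} Regularity.

Proposition \ref{nonlinear} gives $u\in C([0,T];H^{s-2})$ and
$N(c)\in C([0,T];H^{s-3})$. By \eqref{semilinear} and Young's inequality,
\[
\frac d{dt}|\hat c(k)|^2+\kappa\br k^4|\hat c(k)|^2
\le\kappa^{-1}\br k^{-4}|\widehat{N(c)}(k)|^2 .
\]
Integrate in time, multiply by $\br k^{2\sigma}$ and sum over $k$. For every
$\sigma\le s$ this gives
\begin{equation}\label{linear}
\|c(t)\|_{H^\sigma}^2+\kappa\int_0^t\|c\|_{H^{\sigma+2}}^2\,d\tau
\le\|c_0\|_{H^\sigma}^2+\frac1\kappa\int_0^t\|N(c)\|_{H^{\sigma-2}}^2\,d\tau .
\end{equation}
The choice $\sigma=s-1$ shows that $c\in L^2(0,T;H^{s+1})$. Then
$N(c)\in L^2(0,T;H^{s-2})$ by \eqref{Ns}, and the choice $\sigma=s$ shows that
$c\in L^2(0,T;H^{s+2})$. Hence $u\in L^2(0,T;H^s)$ by \eqref{Us}.

\medskip\noindent
\textbf{Step 3.} The energy estimate.

From \eqref{Ns}, the interpolation inequality
$\|c\|_{H^{s+1}}^2\le\|c\|_{H^s}\|c\|_{H^{s+2}}$ and Young's inequality,
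\[
\frac1\kappa\|N(c)\|_{H^{s-2}}^2\le\frac\kappa2\|c\|_{H^{s+2}}^2+G\|c\|_{H^s}^2 .
\]
Now \eqref{linear} with $\sigma=s$ and Gronwall's lemma give \eqref{energy}.
\end{proof}

\noindent\textit{Remark.} The growth rate in \cite[Theorem 3.1]{WZ} is
\[
\widetilde G=\cF(\|c\|_{L^\infty})(1+\|\na c\|_{L^\infty})^2
\big(\|\na c\|_{L^\infty}+\|c\|_{H^3}^{(d-2)/2}\big)^2(1+\|c\|_{H^2})^{2([2s]+1)} .
\]
Since $4s<2([2s]+1)$, we have $G\le\widetilde G$ for $d=2$. For $d=3$ we have
$G\le C+\widetilde G$, as one sees by separating the cases $\|c\|_{H^3}\ge1$ and
$\|c\|_{H^3}<1$. Small constant solutions show that \eqref{energy} would be false
without this additive constant. In the arXiv version of \cite{WZ} the coefficient
of the dissipation is written as $1$, and the square on $\|c_0\|_{H^s}$, which is
needed already at $t=0$, is omitted. With these corrections, their estimate
follows from \eqref{energy}.

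\section{A blow-up criterion and global existence in 2D}

By Theorem \ref{local}, the solution extends to a maximal interval $[0,T^*)$, and
$\|c(t)\|_{H^s}$ is unbounded on that interval if $T^*<\infty$. In this section
and the next, constants may also depend on $c_0$.

\begin{theorem}\label{global}
Let $s>\frac d2+1$ and $c_0\in H^s(\T^d)$. If $T^*<\infty$, then
\[
\int_0^{T^*}\|\na c(t)\|_{L^\infty}^4\,dt=\infty .
\]
If $d=2$, then $T^*=\infty$.
\end{theorem}

\begin{proof}
Suppose that $T^*$ and the integral are both finite. The mean of $c$ is conserved,
so $\|c\|_{L^\infty}\le C(1+\|\na c\|_{L^\infty})$. Using \eqref{U0} and the
identities
\[
\dv(cu)=u\cdot\na c,\qquad \Delta f_0'(c)=(12c^2-4)\Delta c+24c|\na c|^2,
\]
we find
\[
\|N(c)\|_{L^2}\le C(1+\|\na c\|_{L^\infty}^2)\|c\|_{H^2}.
\]
By \eqref{linear} with $\sigma=2$ and Gronwall's lemma, $\|c\|_{H^2}$ is bounded
on $[0,T^*)$, and hence so is $\|c\|_{L^\infty}$. Thus $G\in L^1(0,T^*)$, and
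\eqref{energy} bounds $\|c\|_{H^s}$. This contradiction proves the criterion.

Next we recall the energy law, which holds in both dimensions. For $T<T^*$ we have
$c\in L^2(0,T;H^4)$ and $c_t\in L^2(0,T;L^2)$. So
$E=\int\big(f_0(c)+\frac{\Cn}2|\na c|^2\big)dx$ is absolutely continuous in time,
and
\[
\frac{dE}{dt}=(c_t,\mu)=-\frac1{\Pe}\|\na\mu\|_{L^2}^2-(u,\mu\na c)
=-\frac1{\Pe}\|\na\mu\|_{L^2}^2-12\Ma\,(\eta(c)u,u).
\]
Consequently
\begin{equation}\label{law}
\sup_{t<T^*}\big(\|c\|_{L^4}+\|c\|_{H^1}\big)
+\int_0^{T^*}\|\na\mu\|_{L^2}^2\,dt\le C.
\end{equation}

Now let $d=2$. Agmon's inequality $\|f\|_{L^\infty}^2\le C\|f\|_{L^2}\|f\|_{H^2}$,
the identity $\Cn\na\Delta c=(12c^2-4)\na c-\na\mu$ and \eqref{law} give
\[
\|\na c\|_{L^\infty}^2\le C\|c\|_{H^3}\le C(1+\|\na\Delta c\|_{L^2})
\le C\big(1+\|\na c\|_{L^\infty}+\|\na\mu\|_{L^2}\big).
\]
Hence $\|\na c\|_{L^\infty}^4\le C(1+\|\na\mu\|_{L^2}^2)$. By \eqref{law} and the
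criterion, $T^*$ cannot be finite.
\end{proof}

\section{A H\"older blow-up criterion in 3D}

The well-posedness theorem is now proved. The same setting also yields the second
criterion of Wang and Zhang \cite[Theorem 5.1]{WZ}, which is the case
$q=8/\alpha$ of the following statement.

\begin{theorem}\label{holder}
Let $s\ge3$, $c_0\in H^s(\T^3)$, $0<\alpha<1$ and
$q>\frac8\alpha\cdot\frac{1+\alpha}{1+2\alpha}$. If $T^*<\infty$, then
\[
\int_0^{T^*}\|c(t)\|_{C^\alpha}^q\,dt=\infty .
\]
\end{theorem}

\begin{proof}
Suppose that $T^*<\infty$ and $h=1+\|c\|_{C^\alpha}\in L^q(0,T^*)$, and put
$\theta=1/(1+2\alpha)$. Let $c_\delta$ be a standard mollification of $c$ in space
at scale $\delta>0$, so that
\[
\|c-c_\delta\|_{L^\infty}+\delta\|\na c_\delta\|_{L^\infty}\le C\delta^\alpha h .
\]
For $\delta\le1$ we also have
$\|c_\delta\|_{L^\infty}\le C\delta^{-1/2}\|c\|_{L^6}\le C\delta^{-1/2}$, by
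\eqref{law}. The choice $\delta=h^{-2\theta}$ gives
$\|c\|_{L^\infty}\le Ch^\theta$. By \eqref{U0} and the Gagliardo-Nirenberg
inequality \eqref{GN} with $m=3$,
\[
\|u\|_{L^2}\le C\|\na c\|_{L^6}\|\na^2c\|_{L^3}
\le C\|c\|_{L^\infty}\|c\|_{H^3}\le Ch^\theta\|c\|_{H^3}.
\]

Let $0<\rho\le T^*$. Write
$u\cdot\na c=\dv\big((c-c_\delta)u\big)+u\cdot\na c_\delta$, this time with
$\delta=\rho^{1/4}$. Then \eqref{smoothing} gives
\[
\|e^{-\rho A}(u\cdot\na c)\|_{H^3}
\le C\big(\rho^{-1}\delta^\alpha+\rho^{-3/4}\delta^{\alpha-1}\big)h\|u\|_{L^2}
\le C\rho^{-1+\alpha/4}h^{1+\theta}\|c\|_{H^3}.
\]
By \eqref{poly}, the other terms of $N(c)$ have $H^1$ norm at most
$Ch^{2\theta}\|c\|_{H^3}$. Since $\theta<1$ and
$\rho^{-1/2}\le C\rho^{-1+\alpha/4}$ on $(0,T^*]$, their images under
$e^{-\rho A}$ obey the same bound. Duhamel's formula now yields, for $t_0<t<T^*$,
\[
\|c(t)\|_{H^3}\le\|c(t_0)\|_{H^3}
+C\int_{t_0}^t(t-\tau)^{-1+\alpha/4}h(\tau)^{1+\theta}\|c(\tau)\|_{H^3}\,d\tau .
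\]
The hypothesis on $q$ says that $q/(1+\theta)>4/\alpha$. By H\"older's inequality
we can therefore fix $t_0$ so close to $T^*$ that
$C\int_{t_0}^t(t-\tau)^{-1+\alpha/4}h^{1+\theta}d\tau\le\frac12$ for all such $t$.
It follows that $\sup_{[t_0,t]}\|c\|_{H^3}\le2\|c(t_0)\|_{H^3}$ for all $t<T^*$.
So $\|\na c\|_{L^\infty}$ is bounded, contrary to Theorem \ref{global}.
\end{proof}

\section{Appendix}

For completeness we prove \eqref{product} and \eqref{moser}. For integer $\sigma$,
the second is Moser's inequality \cite{M}, and the passage to real $\sigma$ is an
instance of nonlinear interpolation \cite{T}. We use the Gagliardo-Nirenberg
inequality \cite{N}: for integers $1\le j\le m$,
\begin{equation}\label{GN}
\|\na^jv\|_{L^{2m/j}}\le C\|v\|_{L^\infty}^{1-j/m}\|v\|_{H^m}^{j/m}.
\end{equation}

\begin{lemma}
Let $\sigma>0$. Then \eqref{product} holds for $a\in H^{\sigma+2}$ and
$v\in H^\sigma$, and \eqref{moser} holds for $v\in H^\sigma\cap L^\infty$, with
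$\cF$ depending on $g$.
\end{lemma}

\begin{proof}
For \eqref{product}, use
$\br k^\sigma\le C(\br l^\sigma+\br{k-l}^\sigma)$ in the sum
$\widehat{av}(k)=\sum_l\hat a(k-l)\hat v(l)$, and apply
$\ell^1*\ell^2\subset\ell^2$ and \eqref{l1}.

For \eqref{moser}, assume $g(0)=0$ and write $\cF=\cF(\|v\|_{L^\infty})$. Clearly
$\|g(v)\|_{L^2}\le\cF\|v\|_{L^2}$. Fix an integer $m>\sigma$. If $v$ is smooth, a
derivative of $g(v)$ of order $m$ is a sum of terms bounded by
$\cF\prod_i|\na^{j_i}v|$, with $j_i\ge1$ and $\sum_ij_i=m$. H\"older's inequality
and \eqref{GN} then give $\|g(v)\|_{H^m}\le\cF\|v\|_{H^m}$.

For general $v$ and $R\ge1$, define $v_R$ by $\hat v_R(k)=\chi(k/R)\hat v(k)$,
where $\chi$ is smooth and even, $0\le\chi\le1$, $\chi=1$ on $|\xi|\le1$ and
$\chi=0$ on $|\xi|\ge2$. This is a convolution on $\R^d$ with a kernel of fixed
$L^1$ norm, so $\|v_R\|_{L^\infty}\le C\|v\|_{L^\infty}$. Therefore
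\begin{align*}
\sum_{\br k>R}|\widehat{g(v)}(k)|^2
&\le2\|g(v)-g(v_R)\|_{L^2}^2+2R^{-2m}\|g(v_R)\|_{H^m}^2\\
&\le\cF\big(\|v-v_R\|_{L^2}^2+R^{-2m}\|v_R\|_{H^m}^2\big)
\le\cF\sum_k\min\big(1,\br k/R\big)^{2m}|\hat v(k)|^2 .
\end{align*}
Multiply by $2\sigma R^{2\sigma-1}$ and integrate over $R>1$. The left side becomes
$\|g(v)\|_{H^\sigma}^2-\|g(v)\|_{L^2}^2$. Since $0<\sigma<m$, the right side is at
most $\cF\|v\|_{H^\sigma}^2$.
\end{proof}

\end{document}
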